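\documentclass[preprint,aps,prd,nofootinbib,12pt]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\LD}[1]{\langle{\cal O}({}#1)\rangle}
\begin{document}
\title{Charm-pair fragmentation contributions to $\bm{J/\psi}$
photoproduction at HERA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute next-to-leading-power fragmentation corrections to direct $J/\psi$
photoproduction, in which a collinear charm pair fragments into the $J/\psi$.
This is the power at which the dominant ${}^1S_0^{[8]}$ and ${}^3P_J^{[8]}$
channels first appear. We resum the leading logarithms of $p_T/m_c$ in these
channels to all orders in $\alpha_s$, in closed form at leading color. We also
derive a lower bound on the terms that lie beyond next-to-leading order. It
depends on the parton distributions only through monotonicity conditions. At
$p_T=10$~GeV, with matrix elements from a hadroproduction fit that overshoots
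the HERA data by a factor of about 8, these terms cannot lower the prediction by
more than 30\% of the Born color-octet cross section. Under the stated
conditions, the leading logarithms at next-to-leading power are therefore too
small to explain the discrepancy.
\end{abstract}
\maketitle

\section{Introduction}

In the nonrelativistic QCD (NRQCD) factorization approach~\cite{BBL}, the cross
section for inclusive $J/\psi$ photoproduction takes the form
\begin{equation}
d\sigma_{\gamma p\to J/\psi+X}=\sum_n d\sigma_{\gamma p\to c\bar c(n)+X}\,
\langle{\cal O}(n)\rangle .
\end{equation}
The first factor is a perturbative short-distance coefficient (SDC), and the
second is a long-distance matrix element (LDME). Through relative order $v^4$ in
the charm-quark velocity, $n$ runs over ${}^3S_1^{[1]}$, ${}^1S_0^{[8]}$,
${}^3S_1^{[8]}$, and ${}^3P_J^{[8]}$. The color-octet LDMEs are fitted to data
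and should be the same in all processes.

The SDCs are known through next-to-leading order (NLO) in
$\alpha_s$~\cite{BK09,BK12}. With LDMEs that describe hadroproduction at large
transverse momentum $p_T$, they give cross sections well above the HERA
data~\cite{H1}. For the LDMEs of Ref.~\cite{BCKL14}, the excess is a factor of
about 8 in the highest $p_T$ bin~\cite{BCKL15}. A more recent
fit~\cite{BBW} describes the data at elasticity $z<0.6$, but exceeds them by
factors of 5 to 20 for $0.75<z<0.9$. Related work treats the $z\to1$
endpoint~\cite{FLM}, QED and associated-charm contributions~\cite{Flore}, and
threshold logarithms in hadroproduction~\cite{CKL,CGM}.

Bodwin, Chung, Kim, and Lee~\cite{BCKL15} added to the NLO calculation the
fragmentation contributions at leading power (LP), $d\sigma/dp_T^2\sim1/p_T^4$.
They found changes of less than 1--3\%, and left open the possibility that
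corrections at next-to-leading power (NLP) account for some of the discrepancy.
The prediction is dominated by direct production in the ${}^1S_0^{[8]}$ and
${}^3P_J^{[8]}$ channels, whose Born cross sections fall as $1/p_T^6$. LP
resummation does not touch the logarithms that multiply these Born terms.

Those logarithms are governed by the fragmentation of a heavy-quark pair. The
factorization formula and evolution kernels were derived by Kang, Ma, Qiu, and
Sterman~\cite{KQS,KMQS} and by Fleming, Leibovich, Mehen, and
Rothstein~\cite{FLMR}. The input fragmentation functions (FFs) are given in
Ref.~\cite{MQZ}, and the evolution has been studied numerically for
hadroproduction~\cite{LQSW}. We know of no NLP resummation for photoproduction.
In this paper we carry it out at leading-logarithmic (LL) accuracy and bound its
effect.

Section~\ref{sec:NLP} sets out the formalism. In Sec.~\ref{sec:SDC} we compute
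the hard amplitudes and resum the SDCs. In Sec.~\ref{sec:results} we derive the
bounds and evaluate them for HERA. Section~\ref{sec:summary} contains a summary.

\section{NLP Fragmentation\label{sec:NLP}}

We take as given the NLP factorization formula~\cite{KQS,KMQS,FLMR}
\begin{equation}
d\sigma^{\rm NLP}_{\gamma p\to c\bar c(n)+X}
=\sum_s d\hat\sigma_{\gamma p\to[c\bar c(s)]+X}\otimes
D_{[c\bar c(s)]\to c\bar c(n)},
\end{equation}
where $s$ labels the color and spin of a massless collinear pair. We consider
the gauge-invariant set of diagrams in which the photon couples, on both sides
of the cut, to the charm line whose two ends form the $J/\psi$. At Born level,
this is the entire direct contribution in the ${}^1S_0^{[8]}$ and
${}^3P_J^{[8]}$ channels. The set contains no tree-level amplitude for a single
fragmenting parton and no annihilation of the pair. Hence, only the
pair-to-pair evolution kernels are needed.

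It is convenient to evolve the hard cross section from
$m_T=\sqrt{p_T^2+4m_c^2}$ down to $2m_c$. We define
\begin{equation}
\tau=\int_{4m_c^2}^{m_T^2}\frac{d\mu^2}{\mu^2}\frac{\alpha_s(\mu)}{2\pi},
\qquad \theta=2N_c\tau .
\end{equation}
Let the $c$ and $\bar c$ carry the momenta $x_1P$ and $x_2P$, where $P$ is the
$J/\psi$ momentum, and let $X=x_1+x_2$ and $u=x_1/X$. Let $A_\sigma(x_1,x_2)$ be
the helicity amplitude for a $c$ of helicity $\sigma=\pm$ and a $\bar c$ of
helicity $-\sigma$, divided by $\sqrt{x_1x_2}$. It is a matrix in color. The
hard cross section is $H=\sum A_\sigma(x_1,x_2)A^*_{\sigma'}(x_1',x_2')$, with
$x_1'+x_2'=X$. In the helicity basis, the one-loop evolution of
Refs.~\cite{KMQS,FLMR} takes the form
\begin{equation}
\frac{dH}{d\tau}={\cal V}H+H{\cal V}^\dagger+\sum_{b,\lambda}\int_\delta^\infty
\frac{dk}{k}\,{\cal J}^{b\lambda}H{\cal J}^{b\lambda\dagger},\qquad
{\cal J}^{b\lambda}A=t^b\,E_{1\lambda}A-(E_{2\lambda}A)\,t^b ,
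\label{evol}
\end{equation}
with $\delta\to0$. The emitted gluon has color $b$, helicity $\lambda$, and
light-cone fraction $k$. The operator $E_{i\lambda}$ shifts $x_i\to x_i+k$. It
also multiplies by $r_i=(x_i+k)/x_i$ if $\lambda$ equals the helicity of parton
$i$. These are the $q\to qg$ splitting amplitudes in our normalization. The
virtual terms for a singlet and an octet pair are
\begin{equation}
{\cal V}_1=C_FV,\qquad
{\cal V}_8=-\frac{N_c}{2}\left[\log\frac{x_1x_2}{\delta^2}-\frac32\right]
-\frac{V}{2N_c}.
\label{virt}
\end{equation}
Here $V$ is the Efremov-Radyushkin-Brodsky-Lepage kernel~\cite{ERBL}, for which
$V(1/u)=(3/2+\log u)/u$.

At LL accuracy, the FFs at the scale $2m_c$ are needed only at tree
level~\cite{MQZ}. In the rest frame of the pair, with relative momentum $\bm q$
and the 3-axis along the direction of flight, we have $X=1$ and
$u=1/2+q_3/(2m_c)$. Through first order in $\bm q$, the amplitude is
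proportional to the following matrix between Pauli spinors, up to phase
conventions:
\begin{equation}
(A_++A_-)\left[1+\frac{i(\bm q\times\bm\sigma)_3}{m_c}\right]
+(A_+-A_-)\,\sigma_3 .
\label{spin}
\end{equation}
Three projections at $x_1=x_2=1/2$ therefore suffice:
\begin{equation}
a_S=\tfrac14(A_++A_-),\qquad a_V=-\tfrac18\,\partial_u(A_+-A_-),\qquad
a_L=\tfrac14(A_+-A_-).
\label{proj}
\end{equation}
The ${}^1S_0$ amplitude is $a_S$, and the ${}^3S_1$ amplitude is $a_L\sigma_3$.
The ${}^3P_J$ amplitude is
$[ia_S(\bm q\times\bm\sigma)_3-a_Vq_3\sigma_3]/m_c$.

We add the new terms to the result of Ref.~\cite{BCKL15} by using the same
matching procedure as in that work:
\begin{equation}
d\sigma^{\rm NLP+LP+NLO}=d\sigma^{\rm LP+NLO}+\delta\sigma,\qquad
\delta\sigma=d\sigma^{\rm NLP}-d\sigma^{\rm NLP}_{\rm NLO}.
\label{match}
\end{equation}
The subtraction is the expansion of $d\sigma^{\rm NLP}$ through NLO in
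$\alpha_s(m_T)$. It is obtained by keeping the first order in $\tau$ and
replacing $\tau$ with
$\rho\tau\equiv[\alpha_s(m_T)/2\pi]\log(m_T^2/4m_c^2)$.

\section{Computation of NLP SDCs\label{sec:SDC}}

\subsection{Hard amplitudes}

The processes $\gamma g\to c\bar cg$ and $\gamma q\to c\bar cq$ have five legs.
Their massless tree amplitudes are therefore maximally helicity violating, or
the parity conjugates of such amplitudes. With all momenta outgoing, a $c$
(label 1) of negative helicity, and a $\bar c$ (label 2), they are~\cite{MP}
\begin{equation}
{\cal M}_g\propto\frac{\langle1i\rangle^3\langle2i\rangle}
{\langle1\gamma\rangle\langle\gamma2\rangle}
\left[\frac{t^at^b}{\langle1a\rangle\langle ab\rangle\langle b2\rangle}
+(a\leftrightarrow b)\right],\qquad
{\cal M}_q\propto\frac{t^a\otimes t^a\,\langle1j\rangle^2}
{\langle1\gamma\rangle\langle\gamma2\rangle\langle q\bar q\rangle}.
\end{equation}
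Here $i$ is the negative-helicity boson and $j$ is the negative-helicity light
fermion.

Now set $|1\rangle=\sqrt{x_1}\,|P\rangle$ and $|2\rangle=\sqrt{x_2}\,|P\rangle$.
The two color orderings in ${\cal M}_g$ combine into $[t^a,t^b]$, and both
amplitudes depend on $u$ only through the factor $\sqrt{x_1/x_2}$. The pair is
thus a pure octet, and it is even under charge conjugation, which fixes the
amplitude for $\sigma=+$. Up to a common factor that depends only on the total
momentum $XP$,
\begin{equation}
A_+=1/x_1,\qquad A_-=1/x_2 .
\label{hard}
\end{equation}
The parity conjugates contribute equally. At Born level $a_S=a_V=1$ and $a_L=0$.

Summed over helicities, the square of the common factor is proportional to
$(\hat s^4+\hat t^4+\hat u^4)/(\hat s\hat u\hat t^3)$ for gluons and to
$(\hat s^2+\hat u^2)/(-\hat t^3)$ for quarks, where $\hat t=(p_\gamma-XP)^2$.
This reproduces the large-$p_T$ limit of the Born ${}^1S_0^{[8]}$
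SDC~\cite{Born}, which we call $\sigma_0$:
\begin{equation}
\frac{d\sigma_0}{dz\,dp_T^2}\propto\frac{z}{p_T^6(1-z)}
\Big[C_A(1-z+z^2)^2\,xg(x)+C_F\frac{z(1+z^2)}{2}\sum_{q,\bar q}xq(x)\Big].
\label{born}
\end{equation}
Here $z=P\cdot p_p/p_\gamma\cdot p_p$, $x=p_T^2/[W^2z(1-z)]$, and $W$ is the
$\gamma p$ energy.

Because Eq.~(\ref{hard}) is the same for all subprocesses, the parton
distribution functions (PDFs), the photon flux, and the cuts enter the evolution
through one non-negative function,
\begin{equation}
\Omega(X)=\frac{(d\sigma_0/dp_T^2)(Xp_T;\ Xz_{\min}<z<Xz_{\max})}
{(d\sigma_0/dp_T^2)(p_T;\ z_{\min}<z<z_{\max})}.
\end{equation}
The scales in $\alpha_s$ and in the PDFs are held at $m_T$, and $\sigma_0$
vanishes for $z>1$. The initial condition for Eq.~(\ref{evol}) is
$H=\Omega A_\sigma A_{\sigma'}$.

Let $R_S$ and $R_V$ be the evolved squares of $a_S$ and $a_V$ for an octet pair.
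Both equal unity at $\tau=0$. We sum Eq.~(\ref{spin}) over spins and use
$\sum_J\LD{^3P_J^{[8]}}=9\LD{^3P_0^{[8]}}$ to obtain
\begin{eqnarray}
d\sigma^{\rm NLP}&=&d\sigma_0\Big[R_S\LD{^1S_0^{[8]}}
+(2R_S+R_V)\frac{\LD{^3P_0^{[8]}}}{m_c^2}\nonumber\\
&&\qquad+R_8\LD{^3S_1^{[8]}}+R_1\LD{^3S_1^{[1]}}\Big].
\label{master}
\end{eqnarray}
$R_8$ and $R_1$ are the evolved squares of $a_L$ for an octet and a singlet
pair, multiplied by the LDME normalization factors $1/3$ and $(N_c^2-1)/(6N_c)$,
respectively. Iterating Eq.~(\ref{evol}) gives a sum of squared amplitudes, so
all four factors are non-negative. At $\tau=0$, Eq.~(\ref{master}) contains the
familiar combination $M_3=\LD{^1S_0^{[8]}}+3\LD{^3P_0^{[8]}}/m_c^2$.

\subsection{First order in $\tau$}

For $\lambda=+$, both $E_{i\lambda}$ leave Eq.~(\ref{hard}) unchanged. For
$\lambda=-$,
\begin{equation}
E_{1-}A_\pm=r_1^{\mp1}A_\pm,\qquad E_{2-}A_\pm=r_2^{\pm1}A_\pm .
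\label{act}
\end{equation}
We write
${\cal J}=\frac12[t^b,\cdot\,](E_1+E_2)+\frac12\{t^b,\cdot\,\}(E_1-E_2)$ and
define $\kappa=2(X-1)$ and $e^Y=1+\kappa$.

The commutator term has the color weight $N_c$ multiplying the square of
$(E_1+E_2)/2$. For $\lambda=-$, this operator gives $a_S=\cosh Y$,
$a_V=(1+e^{-2Y})/2$, and $a_L=0$. The anticommutator term contributes only to
$a_L$, for which $E_1-E_2$ gives $-2\sinh Y$. Its color weight is $1/(2N_c)$ for
a singlet and $(N_c^2-4)/(4N_c)$ for an octet. Adding the virtual terms, we find
for $n=S,V$ that $R_n=1+\Lambda_n-\tau v_n/N_c+O(\tau^2)$, where
$v_S=3/2-\log2$, $v_V=1/2-\log2$, and
\begin{gather}
\Lambda_n=\theta\left\{\frac34+\int_0^\infty\frac{d\kappa}{\kappa}
\big[f_n\Omega-\Theta(1-\kappa)\big]\right\},\label{Lambda}\\
f_S=1+\tfrac12\sinh^2Y,\qquad f_V=\tfrac12+\tfrac18(1+e^{-2Y})^2 .\nonumber
\end{gather}
For the ${}^3S_1$ channels, to the same order,
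\begin{equation}
R_1=\frac{N_c^2-1}{3N_c^2}\,\tau I,\qquad R_8=\frac{N_c^2-4}{3N_c}\,\tau I,
\qquad I=\int_0^\infty\frac{d\kappa}{\kappa}\,\Omega\sinh^2Y .
\label{R18}
\end{equation}
These two contributions are longitudinally polarized, as was found for the
singlet channel in hadroproduction~\cite{KQS}.

\subsection{All orders in $\tau$}

At leading color, $V$ drops out of ${\cal V}_8$, and the $c$ and $\bar c$
radiate independently. Let $G_+$ and $G_-$ be the sums of $x_1x_2x_1'x_2'H$ over
$\sigma'=\sigma$ and $\sigma'=-\sigma$, respectively. By Eq.~(\ref{evol}), each
line evolves with the generator $(N_c/2)L_\pm$, where
\begin{gather}
L_\pm G=\int_\delta^\infty\frac{dk}{k}\,p_\pm\,G(x+k,x'+k)
-\left[\log\frac{xx'}{\delta^2}-\frac32\right]G,\\
p_+=1+\frac{xx'}{(x+k)(x'+k)},\qquad p_-=\frac{x}{x+k}+\frac{x'}{x'+k}.\nonumber
\end{gather}
We put $x_1=\xi_1+\eta$, $x_1'=\xi_1-\eta$, $x_2=\xi_2-\eta$, and
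$x_2'=\xi_2+\eta$. The evolution conserves $\eta$. The initial conditions are
\begin{equation}
G_+=(\xi_1^2+\xi_2^2-2\eta^2)\,\Omega,\qquad
G_-=(2\xi_1\xi_2+2\eta^2)\,\Omega ,
\end{equation}
and the projections in Eq.~(\ref{proj}) become
\begin{equation}
R_S=G_++G_-,\qquad
R_V=\tfrac1{16}(\partial_\xi^2-\partial_\eta^2)(G_+-G_-),
\label{RG}
\end{equation}
evaluated at $\xi_1=1-\xi_2=\xi=1/2$ and $\eta=0$. We therefore need the
evolution only through order $\eta^2$.

With $\zeta=\xi/(\xi+k)$, we have $dk/k=d\zeta/[\zeta(1-\zeta)]$ and, through
order $\eta^2$,
\begin{equation}
p_+=1+\zeta^2-\frac{\eta^2}{\xi^2}\zeta^2(1-\zeta^2),\qquad
p_-=2\zeta-\frac{2\eta^2}{\xi^2}\zeta^2(1-\zeta).
\end{equation}
Integration gives
$L_\pm\xi^{-j}=[\gamma_\pm(j)+b_\pm(j)\eta^2/\xi^2]\,\xi^{-j}$, with
\begin{align}
\gamma_+&=\tfrac32-S_1(j-1)-S_1(j+1),&b_+&=1-\frac1{j+2}-\frac1{j+3},\nonumber\\
\gamma_-&=\tfrac32-2S_1(j),&b_-&=\frac{j}{j+2},
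\end{align}
where $S_1(j)=\psi(j+1)+\gamma_E$. The $\gamma_\pm$ are the unpolarized
nonsinglet and transversity anomalous dimensions. For both signs,
\begin{equation}
b_\pm(j)=c_j\,[\gamma_\pm(j)-\gamma_\pm(j+2)],\qquad
c_j=\frac{j(j+1)}{2(2j+3)} .
\end{equation}
That $c_j$ is the same for both signs is required by the conformal symmetry of
one-loop kernels~\cite{BFKL}, and it provides a check. Thus
$\xi^{-j}(1+c_j\eta^2/\xi^2)$ is an eigenfunction to this order, and $\xi^{-j}$
evolves into $e_j^\pm\,\xi^{-j}(1+d_j^\pm\eta^2/\xi^2)$, where
\begin{equation}
e^\pm_j=\exp[\theta\gamma_\pm(j)/4],\qquad
d_j^\pm=c_j\,(1-e^\pm_{j+2}/e^\pm_j).
\end{equation}

The $R_n$ are linear in $\Omega$, so it suffices to give them for the Mellin
component $\Omega=X^{-\nu}$. We separate $(\xi_1+\xi_2)^{-\nu}$ into powers
$\xi_1^{-j}\xi_2^{-l}$, with $l=\nu-j$, by a Mellin-Barnes integral.
Equation~(\ref{RG}) and the symmetry $1\leftrightarrow2$ then give our resummed
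result:
\begin{align}
R_S&=\int\frac{dj}{2\pi i}\,\frac{2^{\nu}\Gamma(j)\Gamma(l)}{\Gamma(\nu)}\,
\frac{e^+_{j-2}e^+_l+e^-_{j-1}e^-_{l-1}}{2},\label{RS}\\
R_V&=\int\frac{dj}{2\pi i}\,\frac{2^{\nu}\Gamma(j)\Gamma(l)}{\Gamma(\nu)}
\left[\frac{T^+_{j-2,l}-T^-_{j-1,l-1}}{2}
+\frac{e^+_je^+_l+e^-_je^-_l}{4}\right],\label{RV}
\end{align}
where the contour lies in $2<{\rm Re}\,j<{\rm Re}\,\nu$ and
\begin{equation}
T^\pm_{j,l}=e^\pm_je^\pm_l\left[\frac{(j-l)^2+j+l}{4}
-\frac{d^\pm_j+d^\pm_l}{2}\right].
\end{equation}
At first order in $\theta$, Eqs.~(\ref{RS}) and (\ref{RV}) reproduce
Eq.~(\ref{Lambda}); for $R_V$ the comparison requires two integrations by parts.

\section{Analytic Results\label{sec:results}}

We now bound the $R_n$ for a general $\Omega$, assuming $\theta\le2$. The lower
bounds keep the exact color structure of every real emission, including singlet
intermediate states. The only term of Eq.~(\ref{evol}) that we omit is
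$-V/(2N_c)$ in ${\cal V}_8$, which is of relative order $1/N_c^2$. Its
first-order effect, $-\tau v_n/N_c$, is $-2.2\%$ for $R_S$ and $+0.5\%$ for
$R_V$ at $p_T=10$~GeV, and it is already present in the NLO calculation.

\subsection{Bounds on the resummed SDCs}

We iterate Eq.~(\ref{evol}) and label the gluons $j=1,2,\ldots$ in order of
increasing scale. Gluon $j$ has $k_j=\kappa_j/2$ and helicity $\lambda_j$. It is
emitted from line $i_j$ at the fraction $t_j\in[0,1]$ of the interval $\tau$,
measured from the scale $2m_c$. Then $\kappa=\sum_j\kappa_j$. Let $x_i(t)$ be
$x_i$ plus the momenta of the gluons from line $i$ with $t_j<t$. Let $r_j$ be
the factor by which gluon $j$ raises $x_{i_j}(t)$.

For fixed $\kappa_j$ and $t_j$, the cross section is the squared norm of a
vector with color and helicity indices. It is therefore at least the square of
the component along any unit vector. We choose the vector that is independent of
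the $\lambda_j$ and has the color structure
$[t^{b_1},[t^{b_2},\ldots t^a]]$. For any matrix $M$ with traceless part $M_8$,
\begin{equation}
\sum_b[t^b,t^bM]=-\sum_b[t^b,Mt^b]=\frac{N_c}{2}M_8 .
\end{equation}
We apply this identity to the gluons in turn, starting with $j=1$. It keeps the
pair in the octet and replaces each ${\cal J}$ with $N_c(E_1+E_2)/2$. Each gluon
contributes a factor $2N_c$ to the squared norm of the chosen vector before it
is normalized. Hence, we obtain a lower bound by giving each gluon the weight
$\theta\,dt_j\,d\kappa_j/\kappa_j$ and by averaging the \emph{amplitude} over
the labels $i_j$ and $\lambda_j$.

The average over the $\lambda_j$ gives $A_+=U\Pi/x_1(1)$ and
$A_-=U\Pi/x_2(1)$, where
\begin{equation}
\Pi=\prod_j\frac{1+r_j}{2},\qquad
U=\exp\left\{-\frac\theta4\int_0^1dt
\left[\log\frac{x_1(t)x_2(t)}{\delta^2}-\frac32\right]\right\}.
\end{equation}
At $u=1/2$, define $\zeta_i(t)=1/[2x_i(t)]$, $\zeta_i=\zeta_i(1)$, and
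$\beta_i=1-\zeta_i$. Then $1/\zeta_1+1/\zeta_2=2+\kappa$. Since
$(1+r_j)/2\ge\sqrt{r_j}$, we have $\Pi\ge(\zeta_1\zeta_2)^{-1/2}$, and so
\begin{equation}
a_S/U=\Pi\,(\zeta_1+\zeta_2)/2\ge1 .
\label{aS}
\end{equation}

For $a_V$ we also need $\partial_u\log(U\Pi)=q_2-q_1$, where
\begin{equation}
q_i=\sum_{j:\,i_j=i}\left[\frac1{x^{(j)}}-\frac1{x^{(j)}+k_j/2}\right]
-\frac\theta2\int_0^1dt\,[1-\zeta_i(t)]
\end{equation}
and $x^{(j)}$ is $x_i(t)$ just below $t_j$. If $k_j/2$ were replaced with $k_j$,
the sum would telescope to $2\beta_i$. By the convexity of $1/x$, the actual sum
lies between $\beta_i$ and $2\beta_i$. The integral lies between 0 and
$\beta_i$. Hence, $0\le q_i\le2\beta_i$. Taking $\beta_1\ge\beta_2$ without loss
of generality, we find
\begin{equation}
\frac{a_V}{U\Pi}=\frac{\zeta_1^2+\zeta_2^2}{2}
-\frac{(\beta_1-\beta_2)(q_1-q_2)}{4}
\ge\frac{\zeta_1^2+\zeta_2^2-\beta_1^2}{2}\ge\zeta_1+\zeta_2-1 .
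\end{equation}
Let $K_i=1/\zeta_i-1$, so that $K_1+K_2=\kappa$. The last expression equals
$\zeta_1\zeta_2(1-K_1K_2)$. For $\kappa\le2$, it follows that
\begin{equation}
a_V/U\ge\frac{1-K_1K_2}{\sqrt{(1+K_1)(1+K_2)}}
\ge\frac{1-\kappa^2/4}{1+\kappa/2}=1-\frac\kappa2 .
\label{aV}
\end{equation}

Next, $\log(1+K)\le K$ gives
\begin{equation}
U^2\ge(2\delta)^\theta e^{3\theta/4}
\exp\Big[-\frac\theta2\sum_j\kappa_j(1-t_j)\Big].
\label{U}
\end{equation}
Equations~(\ref{aS}), (\ref{aV}), and (\ref{U}) do not depend on the labels
$i_j$, so they survive the average over them. By Jensen's inequality, the
average of the last exponential over the $t_j$ is at least
$e^{-\theta\kappa/4}$.

The remaining sum over gluons at fixed $\kappa$ is the standard soft-gluon
sum~\cite{GL}. Its Laplace transform, including the factor $(2\delta)^\theta$,
is
\begin{equation}
(2\delta)^\theta\exp\Big[\theta\int_{2\delta}^\infty\frac{d\kappa}{\kappa}
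e^{-s\kappa}\Big]\to e^{-\gamma_E\theta}s^{-\theta}.
\end{equation}
We conclude that
\begin{equation}
R_n\ge\int_0^\infty d\kappa\,{\cal S}(\kappa)\,e^{-\theta\kappa/4}g_n\Omega,
\qquad
{\cal S}(\kappa)=\frac{e^{(3/4-\gamma_E)\theta}}{\Gamma(\theta)}\,
\kappa^{\theta-1},
\label{lower}
\end{equation}
where $g_S=1$ and $g_V=(1-\kappa/2)^2\,\Theta(2-\kappa)$.

At leading color there is a similar upper bound on $R_S$. In that limit the
labels $i_j$ are summed incoherently. Equation~(\ref{act}) gives
$a_S=U\cosh\ell$, where $\ell$ is the sum of $\log r_j$ over the gluons with
$\lambda_j=-$, with opposite signs for the two lines. With $Y_i=-\log\zeta_i$,
the helicity average of $\cosh2\ell$ is
\begin{equation}
\cosh(Y_1-Y_2)\prod_j\cosh\log r_j\le\cosh(Y_1-Y_2)\cosh Y_1\cosh Y_2
\le\cosh^2Y .
\end{equation}
Here we have used $\cosh a\cosh b\le\cosh(a+b)$ for $a,b\ge0$, and $Y_i\le Y$.
Since $U^2\le(2\delta)^\theta e^{3\theta/4}$,
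\begin{equation}
R_S\le\int_0^\infty d\kappa\,{\cal S}(\kappa)\,f_S\,\Omega .
\label{upper}
\end{equation}

\subsection{Corrections beyond NLO}

According to Eq.~(\ref{match}), the correction beyond NLO is
$\Delta_n=R_n-1-\rho\Lambda_n$ for $n=S,V$. Choose any non-increasing function
$h(\kappa)$ with $h(0)=1$ and $0\le h\le g_n\Omega$. We write it as an average
of step functions, $h(\kappa)=\langle\Theta(b-\kappa)\rangle_b$. Then
\begin{equation}
\langle b\rangle_b=\int_0^\infty h\,d\kappa,\qquad
\langle\log b\rangle_b=\int_0^\infty\frac{d\kappa}{\kappa}
[h-\Theta(1-\kappa)].
\end{equation}
On the interval $[0,b]$, the weight ${\cal S}$ has the integral
$\exp[\theta(3/4+\log b)-\epsilon_0]$, where
$\epsilon_0=\gamma_E\theta+\log\Gamma(1+\theta)$. Its mean is
$\theta b/(1+\theta)$. We apply Jensen's inequality to Eq.~(\ref{lower}), first
in $\kappa$ and then in $b$, to obtain
\begin{equation}
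R_n\ge e^{\Lambda_n-\epsilon_n},\qquad
\epsilon_n=\epsilon_0+\frac{\theta^2}{4(1+\theta)}\int_0^\infty h\,d\kappa
+\theta\int_0^\infty\frac{d\kappa}{\kappa}(f_n\Omega-h).
\label{exp}
\end{equation}
The function $e^{\Lambda-\epsilon}-1-\rho\Lambda$ has its minimum at
$\Lambda=\epsilon+\log\rho$. Therefore, whatever the size of the first-order
logarithm,
\begin{equation}
\Delta_n\ge-\rho\,\epsilon_n-(1-\rho+\rho\log\rho).
\label{bound}
\end{equation}
In the ${}^3S_1$ channels, $R_1$ and $R_8$ are non-negative. The corrections
there are at least $-\rho$ times the expressions in Eq.~(\ref{R18}).

\subsection{Application to HERA}

To evaluate Eq.~(\ref{bound}) without a PDF set, we assume that (i) $xg(x)$ and
$\sum xq(x)$ are non-increasing in the range of $x$ that is probed, and (ii)
$\Omega(X)$ is non-increasing.

Condition (ii) says that the Born cross section loses more from raising $p_T$
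than it gains from moving the window in $z$ upward. Differentiation of
Eq.~(\ref{born}) shows that $-d\log(xf)/d\log x\ge3z-2$, for each PDF $f$, is
sufficient. It is not necessary, because $\Omega$ is integrated over $z$ and
$W$. We have not tested (ii) with fitted PDFs. If it fails,
Eqs.~(\ref{exp}) and (\ref{bound}) still hold with $h$ equal to $g_n$ times the
running minimum of $\Omega$.

Under (ii), we take $h=g_n\Omega$ and define $J=\int_1^\infty\Omega\,dX$, so
that $\int h\,d\kappa\le2J$. The last term of $\epsilon_S$ is $\theta I/2$. The
last term of $\epsilon_V$ is at most $\theta J$, because $f_V-g_V\le\kappa/2$.
For $\kappa\ge2$, this inequality follows from $f_V\le1$. For $\kappa\le2$, the
estimate $f_V\le5/8+3e^{-2Y}/8$ reduces it to $2-3\kappa+2\kappa^3\ge0$, which
holds for all $\kappa\ge0$. Furthermore, $2X-1\le X^2$ gives
\begin{equation}
I=\int_1^\infty dX\,X\left[1-\frac1{(2X-1)^2}\right]\Omega
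\le\int_1^\infty dX\,(X-X^{-3})\,\Omega .
\label{I}
\end{equation}

For $X\ge1/z_{\max}$, the window in $z$ can only shrink as $X$ grows. By (i) and
Eq.~(\ref{born}), the integrand at fixed $z$ falls at least as fast as $X^{-6}$.
Together with (ii), this gives $\Omega\le\min[1,(z_{\max}X)^{-6}]$. For the H1
cut $z_{\max}=0.9$ and any $z_{\min}$, we obtain $J\le1/3$ and $I<0.23$.

We take $p_T=10$~GeV, $m_c=1.5$~GeV, and $\alpha_s(m_T)=0.175$, with one-loop
running for three flavors. Then $\theta=0.50$, $\rho=0.834$,
$\epsilon_0=0.168$, $\epsilon_S<0.254$, and $\epsilon_V<0.363$.
Equation~(\ref{bound}) gives
\begin{equation}
\Delta_S>-0.23,\qquad\Delta_V>-0.32,\qquad
\tfrac13(2\Delta_S+\Delta_V)>-0.26 .
\end{equation}
For non-negative LDMEs, the total correction therefore satisfies
\begin{eqnarray}
\frac{\delta\sigma}{d\sigma_0}&\ge&-0.23\LD{^1S_0^{[8]}}
-0.78\frac{\LD{^3P_0^{[8]}}}{m_c^2}\nonumber\\
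&&-0.009\LD{^3S_1^{[8]}}-0.0048\LD{^3S_1^{[1]}}.
\label{final}
\end{eqnarray}

The fit of Ref.~\cite{BCKL14} gives $\LD{^1S_0^{[8]}}=0.099$~GeV$^3$,
$\LD{^3S_1^{[8]}}=0.011$~GeV$^3$, and $\LD{^3P_0^{[8]}}=0.011$~GeV$^5$. With
$\LD{^3S_1^{[1]}}=1.32$~GeV$^3$~\cite{singlet}, Eq.~(\ref{final}) becomes
\begin{equation}
\delta\sigma>-0.30\,M_3\,d\sigma_0 ,
\end{equation}
where $M_3\,d\sigma_0$ is the Born color-octet cross section at NLP. For the
central LDMEs of Ref.~\cite{BBW}, the coefficient is $-0.36$.

To remove a factor of 8, $\delta\sigma$ would have to cancel $7/8$ of the LP+NLO
prediction. The Born term would then have to exceed that prediction by a factor
of at least 2.9. In Ref.~\cite{BK09}, which used other LDMEs, the NLO
corrections were instead found to raise the cross section, except at
$z\lesssim0.45$. If the LP+NLO prediction is not below the Born term, then an
excess of more than a factor of 5 remains.

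Equation~(\ref{final}) describes the worst case. As an example of the actual
size, consider $\Omega=X^{-7}$, a power-law spectrum with no cut on $z$. For
$\Omega=X^{-\nu}$,
\begin{gather}
\int_0^\infty d\kappa\,{\cal S}\,\kappa^pX^{-\nu}
=e^{(3/4-\gamma_E)\theta}\,2^{\theta+p}\,
\frac{\Gamma(\theta+p)\Gamma(\nu-\theta-p)}{\Gamma(\theta)\Gamma(\nu)},\\
\Lambda_S=\theta\left[\tfrac34+\log2-S_1(\nu-1)+\tfrac12I\right].\nonumber
\end{gather}
We use $e^{-\theta\kappa/4}\ge1-\theta\kappa/4$ in Eq.~(\ref{lower}) and
$\sinh Y\le\kappa$ in Eq.~(\ref{upper}). At $\theta=1/2$ this gives
$0.602<R_S<0.654$. From $\sinh Y\ge\kappa/X$ and Eq.~(\ref{I}), we have
$1/14\le I\le4/45$, so that $-0.486<\Lambda_S<-0.481$. Hence,
\begin{equation}
0<\Delta_S<0.06 .
\end{equation}
In this example the NLP logarithms lower the Born cross section by 35--40\%, but
almost all of that effect is already contained in the NLO calculation. The
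remainder is positive.

\section{Summary and Discussion\label{sec:summary}}

We have extended the treatment of fragmentation in direct $J/\psi$
photoproduction from LP to NLP. The hard amplitudes for the gluon- and
quark-initiated processes have the same dependence on the momenta within the
pair. As a result, the ${}^1S_0^{[8]}$ and ${}^3P_J^{[8]}$ channels are
described by two resummation factors. Equations~(\ref{RS}) and (\ref{RV}) give
them at leading color, to all orders in $\alpha_s\log(p_T^2/m_c^2)$. Through
Eqs.~(\ref{match}) and (\ref{master}), they can be added to existing NLO results
at the cost of a Born-level calculation.

We have also shown that the resummed factors cannot fall far below the
exponential of their first-order terms [Eq.~(\ref{exp})]. This limits the
reduction of the cross section beyond NLO [Eq.~(\ref{bound})]. Under the two
monotonicity conditions, the limit at $p_T=10$~GeV is about one third of the
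Born color-octet cross section, both for an LDME set that is dominated by
${}^1S_0^{[8]}$ and for one that is dominated by ${}^3P_J^{[8]}$.

These results assume NLP and NRQCD factorization, hold at LL accuracy, and omit
the term $-V/(2N_c)$ beyond first order. We have not evaluated the cross section
with fitted PDFs. Nor have we treated NLP contributions from resolved photons or
from diagrams in which the photon couples to another quark line. Subleading
logarithms, threshold logarithms in the FFs at the scale $m_c$, nonperturbative
endpoint effects, and higher powers of $m_c/p_T$ also lie outside the bound. If
NRQCD factorization holds with the hadroproduction LDMEs, then the explanation
of the HERA data is to be sought among such effects, rather than in the leading
logarithms of $p_T/m_c$ at either LP or NLP.

\end{document}
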